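\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\hil}{\mathfrak{h}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
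\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the correlations of $\alpha n^{\theta}$ and other dilated sequences mod 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pair correlation of a typical dilate $(\alpha a_n)_{n\ge1}$ modulo one is known to be governed by the additive energy of $(a_n)$. We treat the correlations of higher order. For every real exponent $\theta\ge Ck^{9}$, we prove that the $k$-level correlation function of $(\{\alpha n^{\theta}\})_{n\ge1}$ is Poissonian for almost every $\alpha$, and that the same holds along the primes. We also determine the integer sequences whose correlations of every order are Poissonian in mean square with a power saving. They are exactly those which have additive energy $O(N^{3-\eta})$ for some $\eta>0$, and only $N^{o(1)}$ of their first $N$ terms in any generalised arithmetic progression of bounded rank and polynomial size.
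\end{abstract}
\maketitle

\section{Introduction}

Call a real sequence $(a_n)_{n\ge1}$ \emph{well spaced} if $a_{n+1}-a_n\ge1$ for all $n$. It goes back to Weyl that for such a sequence the fractional parts of
\begin{equation}\label{eq:seq}
\vartheta_n=\alpha a_n
\end{equation}
are equidistributed in the unit interval for almost every $\alpha\in\R$. On the scale of the mean gap $1/N$ the behaviour does depend on the sequence. A basic problem of the metric theory is to decide when the first $N$ points look, on this scale, like independent uniform random points. The model cases are the powers $a_n=n^\theta$, and the statistics by which the comparison is made are the \emph{$k$-level correlation functions}.

\subsection{The pair correlation function}

A sequence $(\vartheta_n)$ has \emph{Poissonian pair correlation} if, for every bounded interval $I$,
\[
\frac1N\#\Bigl\{1\le n\ne n'\le N:\ \vartheta_n-\vartheta_{n'}\in\tfrac1NI+\Z\Bigr\}\longrightarrow|I|.
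\]
Rudnick and Sarnak \cite{RS} proved this for $(\alpha n^d)$, for each integer $d\ge2$ and almost every $\alpha$. Aistleitner, Larcher and Lewko \cite{ALL} found the general principle behind their result. It involves the \emph{additive energy}
\[
E_N=\#\{n_1,\dots,n_4\le N:\ |a_{n_1}+a_{n_2}-a_{n_3}-a_{n_4}|<1\},
\]
and says that almost every dilate of an integer sequence has Poissonian pair correlation if
\begin{equation}\label{eq:energy}
E_N\ll N^{3-\eta}
\end{equation}
for some $\eta>0$; see \cite{BW} for a refinement. Each fixed non-integer exponent $\theta$ was then treated by Aistleitner, El-Baz and Munsch \cite{AEM} for $\theta>1$, and by Rudnick and Technau \cite{RT} for $0<\theta<1$.

\subsection{Higher order correlation functions}

Write $\X_k=\X_k(N)$ for the set of $k$-tuples of distinct integers in $[1,N]$, and put $\Delta(\x)=(a_{x_1}-a_{x_2},\dots,a_{x_{k-1}}-a_{x_k})$ for $\x\in\X_k$.

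\begin{defn}
For $f\in C_c^\infty(\R^{k-1})$, the $k$-level correlation sum of \eqref{eq:seq} is
\[
R_k(f,\alpha,N)=\frac1N\sum_{\x\in\X_k}\ \sum_{\mathbf m\in\Z^{k-1}}f\bigl(N(\alpha\Delta(\x)-\mathbf m)\bigr).
\]
The $k$-level correlation function is \emph{Poissonian} if $R_k(f,\alpha,N)\to\int f$ for all such $f$.
\end{defn}

For $k\ge3$ the known results concern special families. Rudnick and Zaharescu \cite{RZ} obtained all orders for almost every dilate of a lacunary integer sequence; see \cite{CY} for real lacunary sequences and \cite{ABTY} for geometric progressions. For polynomial growth, Technau and Yesha \cite{TY} averaged over the exponent, and showed that the $k$-level correlation of $(n^\theta)$ is Poissonian for almost every $\theta>4k^2-4k-1$. Shubin \cite{Shubin} has enlarged this range for $k=2$. These results say nothing about any given exponent. For a given exponent, Lutsko and Technau \cite{LT} handle $0<\theta<1/(k^2+k-1)$ and every $\alpha>0$, while Lutsko, Rome and Technau \cite{LRT} handle integers $\theta>(2k)^{4k}$ and almost every $\alpha$, by counting rational points on diagonal hypersurfaces. Links between higher correlations and additive energy are studied in \cite{HZ}.

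\subsection{Main results}

All our results come from variance bounds. For a bounded interval $\J$ put
\[
\Var(R_k(f,\cdot,N),\J)=\int_\J\Bigl|R_k(f,\alpha,N)-\frac{\#\X_k}{N^k}\int f\Bigr|^2\dd\alpha .
\]

\begin{defn}
The sequence $(a_n)$ is \emph{strongly Poissonian of order $k$} if there is $\rho>0$ such that $\Var(R_k(f,\cdot,N),\J)=O(N^{-\rho})$ for each $f\in C_c^\infty(\R^{k-1})$ and each bounded interval $\J$.
\end{defn}

By \cite[Prop.~7.1]{TY}, this property implies that the $k$-level correlation function of $(\alpha a_n)$ is Poissonian for almost every $\alpha$. Our first theorem covers every sufficiently large real exponent.

\begin{thm}\label{thm:powers}
There is an absolute constant $C$ with the following property. Let $k\ge2$, let $\theta\ge Ck^9$ be real, and let $(\nu_n)$ be a strictly increasing sequence of positive integers with $\nu_n\ll n^{5/4}$. Then $(\nu_n^\theta)$ is strongly Poissonian of order $k$. In particular, for almost every $\alpha$, the $k$-level correlation functions of $(\{\alpha n^\theta\})_{n\ge1}$ and of $(\{\alpha p^\theta\})_{p\ \mathrm{prime}}$ are Poissonian.
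\end{thm}

For general sequences, we measure concentration on generalised arithmetic progressions of rank $r$ by
\[
G_N(r)=\sup_{\w\in\R^r}\#\bigl\{n\le N:\ |a_n-\langle\bb,\w\rangle|\le1\text{ for some }\bb\in\Z^r\text{ with }\|\bb\|_\infty\le N\bigr\}.
\]
Our second theorem says that such concentration and large energy are the only obstructions, at any order.

\begin{thm}\label{thm:iff}
For a strictly increasing sequence of integers $(a_n)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The sequence is strongly Poissonian of every order $k\ge2$.
\item[(b)] The bound \eqref{eq:energy} holds for some $\eta>0$, and $\int_0^1R_k(f,\alpha,N)\dd\alpha=O(N)$ for every $k\ge2$ and every $f\in C_c^\infty(\R^{k-1})$.
\item[(c)] The bound \eqref{eq:energy} holds for some $\eta>0$, and $G_N(r)=N^{o(1)}$ for every fixed $r$.
\end{enumerate}
\end{thm}

Note that the upper bound in (b) is weaker than the Poissonian prediction by a whole factor of $N$. The main implication, from (c) to (a), holds for real sequences and one order at a time.

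\begin{thm}\label{thm:criterion}
Let $k\ge2$ and $0<\eta\le1$, and let $r\ge10^5(k/\eta)^5$ be an integer. Every well spaced sequence with
\[
E_N\ll N^{3-\eta}\qquad\text{and}\qquad G_N(r)\ll N^{1/r}
\]
is strongly Poissonian of order $k$.
\end{thm}

Conversely, an integer sequence which is strongly Poissonian of order $k$ has $G_N(r)\ll N^{1/r}$ whenever $r(r+2)\le k$; see \eqref{eq:converse}.

A set $A\subset\Z$ is a \emph{$\Lambda(p)$ set} if $\|\sum_{a\in A}c_ae^{2\pi ia\alpha}\|_{L^p[0,1]}\ll\|c\|_{\ell^2}$ for all finitely supported $c$. Lacunary sets are $\Lambda(p)$ for every $p$. A $B_h$ set, that is, one whose $h$-fold sums are distinct up to order, is $\Lambda(2h)$ (see \cite{Rudin}), and such sets can have polynomial growth.

\begin{cor}\label{cor:lambda}
An infinite $\Lambda(p)$ set of positive integers, listed in increasing order, is strongly Poissonian of order $k$ if $p\ge2\cdot10^{10}k^{10}$.
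\end{cor}

\subsection{Application: nearest neighbour spacing distribution}

Let $g(x,\alpha,N)$ be the proportion of the $N$ gaps between the points $\alpha a_1,\dots,\alpha a_N$ on $\R/\Z$ which have length at most $x/N$. For independent uniform points this proportion tends to $1-e^{-x}$.

\begin{cor}\label{cor:gaps}
\textup{(i)} If a well spaced sequence satisfies condition \textup{(c)} of Theorem \ref{thm:iff}, then for almost every $\alpha$ we have $g(x,\alpha,N)\to1-e^{-x}$ for all $x\ge0$. This applies to every infinite set of positive integers which is $\Lambda(p)$ for all $p$.

\textup{(ii)} Let $K\ge1$, $\theta\ge C(2K+1)^9$ and $a_n=\nu_n^\theta$, with $C$ and $\nu_n$ as in Theorem \ref{thm:powers}. Then for almost every $\alpha$ and all $x\ge0$,
\[
\sum_{k=1}^{2K}(-1)^{k+1}\frac{x^k}{k!}\le\liminf_{N\to\infty}g(x,\alpha,N)\le\limsup_{N\to\infty}g(x,\alpha,N)\le\sum_{k=1}^{2K-1}(-1)^{k+1}\frac{x^k}{k!}.
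\]
\end{cor}

\begin{rem}
We do not obtain the exact gap distribution for any single exponent, and we do not improve the range of \cite{TY} for the undilated sequence. The power $k^9$ is surely not optimal, but the threshold in Theorem \ref{thm:powers} must grow with $k$. Indeed, for $a_n=n^\theta$ and $f(\mathbf 0)\ne0$, the values $|\alpha|\ll N^{-\theta-1}$ alone contribute $\gg N^{2k-3-\theta}$ to the variance (compare \cite{RS}).
\end{rem}

\section{Outline of the argument}

Poisson summation bounds the variance in terms of the number of \emph{relations}
\begin{equation}\label{eq:relation}
h_1+\dots+h_j=0,\qquad|h_1a_{x_1}+\dots+h_ja_{x_j}|<1,
\end{equation}
where $j\le2k$, $\x\in\X_j$, and the integers $h_i$ are at most slightly larger than $N$. We need to show that there are $O(N^{j-\gamma})$ relations for some $\gamma>0$. There are about $N^{j-1}$ vectors $\h$, so counting solutions for one $\h$ at a time is wasteful unless $\h$ is short. We mostly fix the tuple instead, and ask which further indices it can be related to. There are three steps.

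\begin{enumerate}
\item If progressions contain few terms of the sequence, then adding an index to a tuple increases its number of relations very little on average. This reduces the problem to tuples with no relation on a proper subtuple.
\item Primitive relations of small height are rare because the energy is small.
\item Primitive relations of large height are rare.
\end{enumerate}

Step (3) is the main one, and we give two arguments for it. For powers, we prove in \S\ref{sec:powers} that few of the numbers $n^\theta$ are close to rational combinations, of polynomial height, of $r$ given reals. This is a determinant method in the tradition of Bombieri and Pila \cite{BP}. Related counting theorems for definable sets are due to Habegger and Pila \cite{HP} and Habegger \cite{Habegger}. Here the available precision is only $n^{-\theta}$, and we want a threshold polynomial in $r$. We achieve this by following the Hilbert function of the set of solutions at one fixed degree, in place of an induction over subvarieties.

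For general sequences we argue by contradiction in \S\ref{sec:general}. If there are many relations of large height, then chaining them shows that many terms $a_n$ have a multiple $d_na_n$ in one fixed progression. The hypothesis on $G_N$ forces the denominators $d_n$ to have large factors which few other indices share. These factors must divide the coefficients of the relations, and this leaves too few choices for the coefficients. The use of popular common divisors is reminiscent of \cite{GW}, although we need only the divisor bound.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item We write $e(z)=e^{2\pi iz}$ and $[N]=\{1,\dots,N\}$. For a vector, $\|\cdot\|$ is the maximum norm. For a tuple of indices, $a_\x=(a_{x_1},\dots,a_{x_j})$.
\item Implied constants may depend on the sequence and on fixed parameters such as $k,\eta,\gamma,r,\theta,f,\J$. They never depend on $N$, on tuples of indices, or on generators $\w$. We take $N$ to be large.
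\item The sequence $(a_n)$ is well spaced. Given $k\ge2$ and $0<\eta\le1$, we fix $\gamma$ and define $m,H,\tau,\delta$ as follows:
\begin{equation}\label{eq:parameters}
m=2k,\qquad0<\gamma\le\frac{\eta}{16m^2},\qquad H=N^{1+\gamma},\qquad\tau=\frac{\eta}{4m},\qquad\delta=2m\gamma\le\frac\tau2 .
\end{equation}
\item A \emph{relation} of $\x\in\X_j$ is a non-zero $\h\in\Z^j$ with $\|\h\|\le H$ which satisfies \eqref{eq:relation}. It is \emph{primitive} if its entries have greatest common divisor $1$. We let $M_j$ be the number of pairs $(\x,\h)$ with $\x\in\X_j$ and $\h$ a relation of $\x$.
\end{itemize}

\subsection{Tools from harmonic analysis}

Let $W(\alpha)=(\sin\pi\alpha/\pi\alpha)^2$, so that $\widehat W(t)=\max(1-|t|,0)$.

\begin{lem}\label{lem:variance}
If $M_j\ll N^{j-\gamma}$ for all $j\le m$, then $(a_n)$ is strongly Poissonian of order $k$.
\end{lem}

\begin{proof}
By Poisson summation and the rapid decay of $\widehat f$ (as in \cite[Lem.~6.1]{TY}),
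\[
R_k(f,\alpha,N)-\frac{\#\X_k}{N^k}\int f=\frac1{N^k}\sum_{0<\|\mathbf n\|\le H/4}\widehat f\Bigl(\frac{\mathbf n}N\Bigr)\sum_{\x\in\X_k}e\bigl(\alpha\langle\uu(\mathbf n),a_\x\rangle\bigr)+O(N^{-1}),
\]
where $\uu(\mathbf n)=(n_1,n_2-n_1,\dots,n_{k-1}-n_{k-2},-n_{k-1})$. The vectors $\uu(\mathbf n)$ are distinct and non-zero, have norm at most $H/2$, and have coordinate sum zero. Choose $A\ge1$ so that $W(\alpha/A)\ge1/2$ on $\J$, and integrate the square against $W(\alpha/A)$. This gives
\[
\Var(R_k(f,\cdot,N),\J)\ll N^{-2k}\#\bigl\{(\uu,\vv,\x,\y):|\langle\uu,a_\x\rangle-\langle\vv,a_\y\rangle|<1\bigr\}+N^{-2},
\]
where $\uu,\vv$ run over these vectors and $\x,\y\in\X_k$.

Suppose that $\x$ and $\y$ have exactly $c$ entries in common, and fix the pattern of coincidences. Collecting terms gives a tuple in $\X_{2k-c}$ and a coefficient vector $\h$ which is zero or a relation. If $c=0$, then $\h\ne\mathbf0$ and $\h$ determines $(\uu,\vv)$, so the count is at most $M_{2k}$. If $c\ge1$, then $\h$ determines all but $c$ entries of $\uu$, and the sum of those $c$ entries. Hence it comes from $O(H^{c-1})$ pairs $(\uu,\vv)$, and the count is
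\[
\ll H^{c-1}(M_{2k-c}+N^{2k-c})\ll N^{2k-1+(k-1)\gamma}.
\]
Thus the variance is $O(N^{-\gamma})$.
\end{proof}

Put $S(\alpha)=\sum_{n\le N}e(\alpha a_n/2)$. For every non-zero integer $h$ we have
\begin{equation}\label{eq:moments}
\int_\R W(\alpha)|S(h\alpha)|^2\dd\alpha\ll N,\qquad\int_\R W(\alpha)|S(h\alpha)|^4\dd\alpha\le5E_N .
\end{equation}
The first bound follows from the spacing. For the second, let $c_t$ be the number of pairs with $a_{n_1}+a_{n_2}\in[t,t+1)$, where $t\in\Z$. The integral is at most $\sum_{|t-t'|\le2}c_tc_{t'}\le5\sum_tc_t^2\le5E_N$.

\begin{lem}\label{lem:fixed}
Assume \eqref{eq:energy}. If $j\ge3$ and $\h\in\Z^j$ has no zero entry, then $|\langle\h,a_\x\rangle|<1$ holds for $O(N^{j-1-\eta/2})$ tuples $\x\in[N]^j$, uniformly in $\h$.
\end{lem}

\begin{proof}
The number of tuples is at most $2\int W(\alpha)\prod_i|S(h_i\alpha)|\dd\alpha$. Bound $j-3$ factors by $N$, and apply H\"older's inequality with exponents $2,4,4$ to the others. By \eqref{eq:moments} the result is $\ll N^{j-3}N^{1/2}E_N^{1/2}$.
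\end{proof}

\section{Minimal relations}\label{sec:minimal}

In this section we assume \eqref{eq:energy}, and also that, uniformly in $\w\in\R^m$,
\begin{equation}\label{eq:A}
\#\bigl\{n\le N:\ |a_n-\langle\bb,\w\rangle|\le1\text{ for some }\bb\in\Z^m,\ \|\bb\|\le H\bigr\}\ll N^\gamma .
\end{equation}
Let $Z(\x)$ be one plus the number of relations of $\x$.

\begin{lem}\label{lem:extension}
Let $j<m$, $\x\in\X_j$ and $Q\ge1$. The number of triples $(n,\h,q)$ such that $1\le|q|\le Q$ and $(\h,q)$ is a relation of $(\x,n)\in\X_{j+1}$ is $O(Z(\x)QN^\gamma)$. Consequently,
\begin{equation}\label{eq:extension}
\sum_{n:\,(\x,n)\in\X_{j+1}}Z(\x,n)\ll N^{1+2\gamma}Z(\x).
\end{equation}
\end{lem}

\begin{proof}
Fix $q\ne0$. A relation $(\h,q)$ puts $a_n$ within distance $1$ of $\langle\h,-a_\x/q\rangle$, so \eqref{eq:A} leaves $O(N^\gamma)$ values of $n$. Fix $n$ as well. Sort the admissible $\h$ into $2^{j+1}$ classes according to which of the numbers $h_1,\dots,h_j$ and $\langle\h,a_\x\rangle+qa_n$ are positive. The difference of two vectors in one class is zero or a relation of $\x$. So each class has at most $Z(\x)$ members, which proves the first claim. For \eqref{eq:extension}, take $Q=H$, and note that the vectors with $q=0$ contribute at most $NZ(\x)$.
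\end{proof}

Call a tuple \emph{minimal} if it has a relation but none of its proper subtuples does. A relation of a minimal tuple has no zero entry. By the spacing condition, a minimal tuple has length at least $3$. For $3\le j\le m$ and $1\le Q\le2H$ put
\[
\E_j(Q)=\bigl\{(\x,\h):\ \x\in\X_j\text{ minimal},\ \h\text{ a primitive relation of }\x,\ Q/2<\|\h\|\le Q\bigr\}.
\]
This set is invariant under simultaneous permutations of the entries of $\x$ and $\h$. Any $j-1$ entries of a minimal tuple form a tuple with $Z=1$. Lemma \ref{lem:extension} therefore gives the following degree bound: for $0\le t\le j-1$,
\begin{equation}\label{eq:degree}
\#\{(\x,\h)\in\E_j(Q):\ t\text{ given entries of }\x\text{ take given values}\}\ll QN^{j-1-t+\gamma}.
\end{equation}
It is enough to improve slightly on the case $t=0$, and only for large $Q$.

\begin{prop}\label{prop:reduction}
Assume \eqref{eq:energy} and \eqref{eq:A}. Suppose that
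\begin{equation}\label{eq:goal}
\#\E_j(Q)\ll QN^{j-1-\delta}
\end{equation}
for $3\le j\le m$, uniformly in $N^\tau\le Q\le2H$. Then $(a_n)$ is strongly Poissonian of order $k$.
\end{prop}

\begin{proof}
For $Q\le N^\tau$, Lemma \ref{lem:fixed} gives
\[
\#\E_j(Q)\ll Q^{j-1}N^{j-1-\eta/2}\le QN^{j-1-\eta/4},
\]
so \eqref{eq:goal} holds for all $Q$. Every relation is a positive multiple of a primitive relation. Letting $Q$ run over powers of two, we obtain
\[
\sum_{\x\in\X_i\text{ minimal}}Z(\x)\ll\sum_Q\frac HQ\,\#\E_i(Q)\ll N^{i+\gamma-\delta}\log N\qquad(3\le i\le m).
\]
A tuple which has a relation can be reordered so that it begins with a minimal tuple. Adding the other entries one at a time and using \eqref{eq:extension}, we find for $j\le m$ that
\[
M_j\ll\sum_{3\le i\le j}N^{(j-i)(1+2\gamma)}N^{i+\gamma-\delta}\log N\ll N^{j-5\gamma}\log N .
\]
Now apply Lemma \ref{lem:variance}.
\end{proof}

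\section{Real powers}\label{sec:powers}

The goal of this section is the following estimate, from which Theorem \ref{thm:powers} follows quickly.

\begin{prop}\label{prop:powers}
There is an absolute constant $C_1$ with the following property. Let $r\ge2$, $0<\beta<1/2$ and $\theta\ge C_1r^4\beta^{-2}\log^2(r/\beta)$. Let $X$ be sufficiently large in terms of $r,\beta,\theta$, and let $\w\in\R^r$. Then there are at most $X^\beta$ integers $1\le n\le X$ for which
\begin{equation}\label{eq:near}
|qn^\theta-\langle\bb,\w\rangle|\le X^2,\qquad1\le q\le X^2,\qquad\|\bb\|\le X^2
\end{equation}
has a solution $(q,\bb)\in\Z\times\Z^r$.
\end{prop}

Put $v=r+2$, and define
\[
L=\lceil C_0v\log(v/\beta)\rceil,\quad\kappa=\frac\beta{4L},\quad d=\Bigl\lceil\frac{1000v}\kappa\Bigr\rceil,\quad D=22dv,\quad J=(d+1)^2-1 .
\]
Since $D\le10^5v^2L/\beta$, we can choose the absolute constant $C_0\ge1$ so that
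\begin{equation}\label{eq:depth}
0.9^L(D+1)^v<1 .
\end{equation}
We then choose $C_1$ so that the hypothesis implies $\theta\ge2J+4/\beta$. In \S\S\ref{sub:hilbert}--\ref{sub:descent}, implied constants depend only on $r,\beta,\theta$.

\subsection{Hilbert functions}\label{sub:hilbert}

Let $\mathcal N$ be the set of integers counted in the proposition. For each $n\in\mathcal N$ fix a solution of \eqref{eq:near}, and identify $n$ with the point $(n,q,\bb)\in\Z^v$. For a non-empty $B\subset\mathcal N$, let $U_t(B)\subset\R^B$ be the space of restrictions to $B$ of real polynomials in $v$ variables of total degree at most $t$. Put $\hil_t(B)=\dim U_t(B)$. This is increasing in $B$, and $1\le\hil_D(B)\le(D+1)^v$. We write $\|u\|_B$ for the Euclidean norm of the restriction of $u$ to $B$.

The first lemma is a classical property of Hilbert functions.

\begin{lem}\label{lem:macaulay}
We have $\hil_{D-2d}(B)\ge0.9\,\hil_D(B)$.
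\end{lem}

\begin{proof}
Order the monomials by degree and then lexicographically. Call a monomial \emph{standard} if its restriction to $B$ is not a linear combination of earlier ones. Then $\hil_t(B)$ counts the standard monomials of degree at most $t$, and every divisor of a standard monomial is standard. Homogenise these monomials to degree $t$ with one extra variable, and let $\mathcal S_t\subset\Z_{\ge0}^{v+1}$ be the set of their exponent vectors. Lowering a positive entry of an element of $\mathcal S_t$ by one gives an element of $\mathcal S_{t-1}$. Hence
\[
t\,\hil_t(B)=\sum_{\mu\in\mathcal S_t}\sum_i\mu_i\le\sum_{\mu'\in\mathcal S_{t-1}}\sum_i(\mu_i'+1)=(t+v)\,\hil_{t-1}(B).
\]
Iterating, $\hil_{D-2d}(B)/\hil_D(B)\ge1-2dv/(D-2d)\ge0.9$.
\end{proof}

Integrality enters through the next lemma. Put $T=X^{2D+1}$.

\begin{lem}\label{lem:integrality}
Let $\emptyset\ne B'\subset B\subset\mathcal N$ and $t\le D$. There is a subspace of $U_t(B)$ of dimension at least $0.9\,\hil_t(B')$ on which $\|u\|_{B'}\ge T^{-10}\|u\|_B$.
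\end{lem}

\begin{proof}
Let $\mathsf M$ be a matrix whose columns are restrictions of monomials and form a basis of $U_t(B)$. It has integer entries of size at most $X^{2D}$, and at most $X$ rows and columns, so its operator norm is at most $T$. Let $\mathsf M'$ consist of the rows indexed by $B'$. Its rank is $s=\hil_t(B')$.

The product of the squares of the non-zero singular values of $\mathsf M'$ is the sum of the squares of its $s\times s$ minors, and so is at least $1$. Each singular value is at most $T$. Therefore at most $s/10$ of the non-zero ones are smaller than $T^{-9}$. Let $V$ be the span of the right singular vectors with singular value at least $T^{-9}$. For $c\in V$ we have
\[
\|\mathsf M'c\|_2\ge T^{-9}\|c\|_2\ge T^{-10}\|\mathsf Mc\|_2 .
\]
Since $\mathsf M$ is injective, $\mathsf MV$ is the required subspace.
\end{proof}

\subsection{Separated clusters}\label{sub:descent}

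Call two disjoint non-empty sets of integers $B',B''$ \emph{separated} if
\[
\diam B'\le X^{-\kappa}\dist(B',B'').
\]

\begin{lem}\label{lem:drop}
Let $Y\ge X^{\beta/2}$, and let $B',B''\subset\mathcal N\cap[Y,2Y]$ be separated. Then
\[
\min\bigl(\hil_D(B'),\hil_D(B'')\bigr)\le0.9\,\hil_D(B'\cup B'').
\]
\end{lem}

\begin{proof}
Polynomials $F(t,y)$ of degree at most $d$ in each variable form a space of dimension $J+1$. So there is a non-zero $F$, depending only on $d$ and $\theta$, such that $\phi(t)=F(t,t^\theta)$ vanishes to order at least $J$ at $t=1$. Since $\theta>d$, the function $\phi$ is a non-trivial combination of $J+1$ distinct powers of $t$. By Rolle's theorem it has at most $J$ positive zeros, counted with multiplicity. Therefore
\[
|\phi(t)|\asymp|t-1|^J\qquad(1/2\le t\le2).
\]

Fix $n_0\in B'$, and put
\[
F^*(n,q,\bb)=q^dF\Bigl(\frac n{n_0},\frac{\langle\bb,\w\rangle}{qn_0^\theta}\Bigr).
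\]
This is a real polynomial of total degree at most $2d$. Let $B=B'\cup B''$ and $\lambda=\dist(B',B'')/Y\ge1/Y$. By \eqref{eq:near}, at the points of $B$ we have
\[
F^*=q^d\bigl(\phi(n/n_0)+O(X^2Y^{-\theta})\bigr),\qquad\text{where}\quad X^2Y^{-\theta}\le Y^{-2J}\le(X^{-\kappa}\lambda)^J .
\]
It follows that
\begin{equation}\label{eq:sizes}
\max_{B'}|F^*|\ll X^{2d-\kappa J}\lambda^J,\qquad\min_{B''}|F^*|\gg\lambda^J .
\end{equation}

Suppose that the lemma fails, and write $\hil=\hil_D(B)$. Lemmas \ref{lem:macaulay} and \ref{lem:integrality} provide subspaces
\begin{align*}
&V'\subset U_D(B),&&\dim V'\ge0.9^2\hil,&&\|u\|_{B'}\ge T^{-10}\|u\|_B\quad(u\in V'),\\
&V''\subset U_{D-2d}(B),&&\dim V''\ge0.9^3\hil,&&\|u\|_{B''}\ge T^{-10}\|u\|_B\quad(u\in V'').
\end{align*}
Multiplication by $F^*$ maps $V''$ into $U_D(B)$. It is injective on $V''$, because $F^*$ has no zero on $B''$. Since $0.9^2+0.9^3>1$, there is a non-zero $u\in V''$ with $F^*u\in V'$. For this $u$,
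\[
\max_{B'}|F^*|\cdot\|u\|_B\ge\|F^*u\|_{B'}\ge T^{-10}\|F^*u\|_{B''}\ge T^{-20}\min_{B''}|F^*|\cdot\|u\|_B .
\]
By \eqref{eq:sizes}, this gives $X^{\kappa J}\ll X^{40D+20+2d}$. But $\kappa J\ge1000dv>40D+20+2d$, which is a contradiction for large $X$.
\end{proof}

\begin{lem}\label{lem:split}
Every set $B$ of at least $X^{\beta/5}$ integers in $[1,X]$ has separated subsets $B',B''$, each with $\gg X^{-2\kappa}\#B$ elements.
\end{lem}

\begin{proof}
Among the closed intervals of length $2^i$ with $i\ge0$, choose $I$ to maximise $\#(B\cap I)/|I|^\kappa$. Put $M=\#(B\cap I)$. Comparing $I$ with an interval which contains $[1,X]$, we see that $M\ge(2X)^{-\kappa}\#B$. In particular $M$ is large, so $|I|\ge2$. By maximality, every interval of length $|I|/2$ contains at most $2^{-\kappa}M$ points of $B$.

Cut $I$ into $K=\lceil8X^\kappa\rceil$ equal pieces. Let $I'$ be a piece containing at least $M/K$ points of $B$, and put $B'=B\cap I'$. Let $B''$ consist of the points of $B\cap I$ outside the interval of length $|I|/2$ concentric with $I'$. Then $\#B''\ge(1-2^{-\kappa})M$. Moreover $\dist(B',B'')\ge|I|/8$, while $\diam B'\le|I|/K$.
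\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:powers}]
Suppose that $\#\mathcal N>X^\beta$. Then some set $B_0=\mathcal N\cap[Y,2Y]$ has at least $X^{3\beta/4}$ elements, and necessarily $Y\ge X^{\beta/2}$. Lemmas \ref{lem:split} and \ref{lem:drop} produce sets $B_0\supset B_1\supset\dots\supset B_L$ with
\[
\#B_{i+1}\gg X^{-2\kappa}\#B_i,\qquad\hil_D(B_{i+1})\le0.9\,\hil_D(B_i).
\]
Each step is legitimate, because $\#B_i\gg X^{3\beta/4-2\kappa L}=X^{\beta/4}$. By \eqref{eq:depth} we get $\hil_D(B_L)<1$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:powers}}

The sequence $a_n=\nu_n^\theta$ is well spaced. Robert and Sargos \cite[Thm.~2]{RobertSargos} proved that, for fixed real $\theta\ne0,1$, for $M\ge2$ and for $\xi>0$, the number of integer quadruples in $(M,2M]^4$ with
\[
|n_1^\theta+n_2^\theta-n_3^\theta-n_4^\theta|\le\xi M^\theta
\]
is $O_\varepsilon(M^{2+\varepsilon}+\xi M^{4+\varepsilon})$. Now $E_N\le2\int W|S|^4$. Split $S$ into dyadic blocks in $\nu_n$, use Minkowski's inequality, and apply this bound with $\xi=2M^{-\theta}$. The result is $E_N\ll\nu_N^{2+\varepsilon}\ll N^{8/3}$. So \eqref{eq:energy} holds with $\eta=1/3$, and we take $\gamma=1/(48m^2)$ in \eqref{eq:parameters}.

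Apply Proposition \ref{prop:powers} with $r=m$, $\beta=\gamma/2$ and $X=N^2$. Its threshold for $\theta$ is at most an absolute constant times $k^8\log^2k$, and hence at most $Ck^9$. We conclude that, for each $\w\in\R^m$, at most $N^\gamma$ indices $n\le N$ admit integers $q,\bb$ with
\begin{equation}\label{eq:projective}
|qa_n-\langle\bb,\w\rangle|\le N^4,\qquad1\le|q|\le N^4,\qquad\|\bb\|\le N^4 .
\end{equation}
In particular \eqref{eq:A} holds, and it remains to check \eqref{eq:goal} for $Q\ge N^\tau$.

By \eqref{eq:projective}, there are at most $N^{j-1+\gamma}$ minimal tuples of length $j$. Those with only one primitive relation up to sign thus contribute at most $2N^{j-1+\gamma}\le2QN^{j-1-\delta}$ elements to $\E_j(Q)$.

Suppose that a minimal tuple $\x$ has two non-proportional relations $\h,\h'$. Then $\mathbf g=h_j'\h-h_j\h'$ is non-zero, and
\[
g_j=0,\qquad\|\mathbf g\|\le2H^2,\qquad|\langle\mathbf g,a_\x\rangle|\le2H .
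\]
By \eqref{eq:projective} again, one of $x_1,\dots,x_{j-1}$ is determined by the others up to $N^\gamma$ possibilities. So there are $O(N^{j-2+\gamma})$ choices for $(x_1,\dots,x_{j-1})$. By \eqref{eq:degree}, these tuples contribute $O(QN^{j-2+2\gamma})$ elements. This proves \eqref{eq:goal}, and Proposition \ref{prop:reduction} completes the proof. \qed

\section{General sequences}\label{sec:general}

In this section we prove Theorem \ref{thm:criterion}. Assume its hypotheses, and take $\gamma=1/r$ in \eqref{eq:parameters}. For $\w\in\R^s$ and an integer $L\ge1$, put
\[
P(\w,L)=\bigl\{\langle\bb,\w\rangle+\xi:\ \bb\in\Z^s,\ \|\bb\|\le N^L,\ \xi\in\R,\ |\xi|\le N^L\bigr\}.
\]
Expanding the entries of $\bb$ and the integer part of $\xi$ in base $N$, we see that $P(\w,L)$ contains at most $G_N((s+1)L)$ of the terms $a_1,\dots,a_N$. If $q$ is a non-zero integer and $qa_n\in P(\w,L)$, then $a_n\in P(\w/q,L)$. Hence, uniformly in $\w$ and $q$,
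\begin{equation}\label{eq:fibre}
\#\{n\le N:\ qa_n\in P(\w,L)\}\ll N^\gamma\qquad\text{whenever }(s+1)L\le r .
\end{equation}
In particular \eqref{eq:A} holds. By Proposition \ref{prop:reduction}, it suffices to derive a contradiction, for large $N$, from the assumption that a set $\E=\E_j(Q)$ satisfies
\begin{equation}\label{eq:contrary}
\#\E\ge QN^{j-1-\delta},\qquad Q\ge N^\tau .
\end{equation}

Put
\[
\ell=2\lceil2/\tau\rceil,\qquad\epsilon=2\ell\delta,\qquad\sigma=2m\epsilon=8\ell m^2/r .
\]
Then $16m\le\ell\le17m/\eta$. Since $r\ge3125(m/\eta)^5$ and $m\ge4$, we have
\begin{equation}\label{eq:numerics}
24\ell^2m^2\le r,\qquad m(m+2)\sigma<1 .
\end{equation}
Call an index $n$ \emph{$(\w,L)$-dependent} if $da_n\in P(\w,L)$ for some integer $1\le d\le N^L$.

\subsection{Chains of relations}

\begin{lem}\label{lem:chains}
There is $\w_0\in\R^{\ell(j-2)}$ such that the set
\[
\E'=\{(\x,\h)\in\E:\ x_j\text{ is }(\w_0,4\ell)\text{-dependent}\}
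\]
has at least $QN^{j-1-\epsilon+2\gamma}$ elements.
\end{lem}

\begin{proof}
Let $V$ be the set of indices which occur as $x_j$ in at least $\#\E/(2jN)$ elements of $\E$. Let $\F$ consist of the elements of $\E$ with $\x\in V^j$. By the symmetry of $\E$, the set $\F$ is symmetric and $\#\F\ge\#\E/2$.

A \emph{chain} is a sequence $(\x^{(t)},\h^{(t)})\in\F$, $1\le t\le\ell$, with $x_2^{(t)}=x_1^{(t+1)}$ for $t<\ell$. Its \emph{end} is $x_2^{(\ell)}$. Its \emph{base} is the tuple
\[
\z=\bigl(x_1^{(1)},(x_i^{(t)})_{1\le t\le\ell,\ 3\le i\le j}\bigr)\in V^s,\qquad s=1+\ell(j-2).
\]
Let $\mathsf A$ be the symmetric $N\times N$ matrix which counts the elements of $\F$ with given $(x_1,x_2)$, and let $\mathbf1$ be the all-ones vector. Since $\ell$ is even, the spectral theorem and Jensen's inequality show that the number of chains is
\[
\langle\mathsf A^\ell\mathbf1,\mathbf1\rangle\ge N(\#\F/N)^\ell\gg N^s(QN^{-\delta})^\ell .
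\]
By \eqref{eq:degree}, each base belongs to $O((QN^\gamma)^\ell)$ chains. So there are $\gg N^{s-\ell(\delta+\gamma)}$ bases which each belong to $\gg(QN^{-\delta})^\ell\ge N^2$ chains. Let $\z$ be one of them.

To a chain with base $\z$ we attach linear forms in the $s$ indeterminates $Y_0,Y_{t,i}$, by
\[
\lambda_0=Y_0,\qquad\lambda_t=-\frac1{h_2^{(t)}}\Bigl(h_1^{(t)}\lambda_{t-1}+\sum_{i\ge3}h_i^{(t)}Y_{t,i}\Bigr).
\]
Let $n$ be the end of the chain, and put $q=\prod_th_2^{(t)}$. Induction on $t$ shows that $q\lambda_\ell$ has integer coefficients of size at most $H^\ell$, and that $|a_n-\lambda_\ell(a_\z)|\le\ell H^\ell$.

The form $\lambda_\ell$ nearly determines the chain. Indeed, its coefficients at the $Y_{\ell,i}$ give the ratios $h_i^{(\ell)}/h_2^{(\ell)}$ for $i\ge3$. The entries of $\h^{(\ell)}$ sum to zero, so the non-zero ratio $h_1^{(\ell)}/h_2^{(\ell)}$ is known too. Thus we recover the primitive vector $\h^{(\ell)}$ up to sign, and also $\lambda_{\ell-1}$. Continuing in this way, we recover every $\h^{(t)}$ up to sign. Given $\z$ and these vectors, the spacing condition leaves at most two choices for each of $x_2^{(1)},\dots,x_2^{(\ell)}$ in turn. So each form comes from at most $4^\ell$ chains with base $\z$.

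There are only $N$ possible ends. Hence two chains with base $\z$ have the same end and different forms $\lambda_\ell,\lambda_\ell'$. The form $qq'(\lambda_\ell-\lambda'_\ell)$ is then non-zero and has integer coefficients. These coefficients, and its value at $a_\z$, are at most $2\ell H^{3\ell}\le N^{4\ell}$ in size.

By the pigeonhole principle, we may fix a position at which this form has a non-zero coefficient, and then fix the other $s-1$ entries of $\z$. Let $\w_0$ list the corresponding terms of the sequence. We obtain $\gg N^{1-\ell(\delta+\gamma)}$ indices in $V$ which are $(\w_0,4\ell)$-dependent. By the definition of $V$,
\[
\#\E'\gg QN^{j-1-\delta-\ell(\delta+\gamma)}.
\]
The lemma follows, since $\delta+\ell(\delta+\gamma)+2\gamma<\epsilon$.
\end{proof}

Next we pass from one entry of $\x$ to all of them.

\begin{lem}\label{lem:spread}
There is a vector $\w$ with fewer than $2\ell m$ entries such that the set
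\[
\E''=\{(\x,\h)\in\E:\ x_1,\dots,x_j\text{ are all }(\w,5\ell)\text{-dependent}\}
\]
has at least $QN^{j-1-m\epsilon}$ elements.
\end{lem}

\begin{proof}
Call $(\x,\h)\in\E'$ \emph{typical} if, for each $i<j$, at least $\#\E'/(2jN)$ elements $(\x',\h')\in\E'$ have $x_i'=x_i$. At least half of the elements of $\E'$ are typical.

Fix a typical element and $i<j$. For $(\x',\h')\in\E'$ with $x_i'=x_i$, let $\y\in[N]^{j-2}$ be obtained from $\x'$ by deleting the entries in positions $i$ and $j$. By \eqref{eq:degree} and Lemma \ref{lem:chains}, at least $N^{j-2-\epsilon}$ different tuples $\y$ arise. For each of them, $x_i$ is $((\w_0,a_\y),5\ell)$-dependent. To see this, multiply the relation $\h'$ by an integer $1\le d\le N^{4\ell}$ with $da_{x_j'}\in P(\w_0,4\ell)$, and note that $2HN^{4\ell}\le N^{5\ell}$.

Now choose $\y^{(1)},\dots,\y^{(j-1)}\in[N]^{j-2}$ independently and uniformly at random, and put
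\[
\w=(\w_0,a_{\y^{(1)}},\dots,a_{\y^{(j-1)}}).
\]
This vector has $(j-2)(\ell+j-1)<2\ell m$ entries. Each typical element lies in $\E''$ with probability at least $N^{-(j-1)\epsilon}$. So for some choice we have $\#\E''\ge\frac12N^{-(j-1)\epsilon}\#\E'\ge QN^{j-1-m\epsilon}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $\w$ and $\E''$ be as in Lemma \ref{lem:spread}, and let $B\subset[N]$ be the set of $(\w,5\ell)$-dependent indices. For each $n\in B$ fix an integer $d_n$ with
\[
1\le d_n\le N^{5\ell},\qquad d_na_n\in P(\w,5\ell).
\]
By the divisor bound, each $d_n$ has $O(N^\gamma)$ divisors. Call a positive integer \emph{popular} if it divides $d_n$ for at least $N^{1-\sigma}$ indices $n\in B$. There are $O(N^{\sigma+\gamma})$ popular integers. So the set $\Pi$ of products of $j-1$ popular integers has $O(N^{m\sigma})$ elements.

There are $O(N^{2-\sigma+\gamma})$ pairs $(n,n')\in B^2$ for which $\gcd(d_n,d_{n'})$ is not popular. We discard from $\E''$ the elements which contain such a pair. By \eqref{eq:degree} with $t=2$, their number is
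\begin{equation}\label{eq:discard}
\ll QN^{j-1-\sigma+2\gamma}=o(\#\E'').
\end{equation}

Let $(\x,\h)$ be a remaining element, and let $i\le j$. Put
\[
g_i=\gcd(h_i,d_{x_i}),\qquad\pi_i=\prod_{l\ne i}\gcd(d_{x_i},d_{x_l})\in\Pi,\qquad q=h_i\prod_{l\ne i}d_{x_l}.
\]
Both $|q|$ and $g_i\pi_i$ are at most $N^{5\ell m}$. Multiplying the relation $\h$ by $\prod_{l\ne i}d_{x_l}$ shows that $qa_{x_i}\in P(\w,5\ell m)$. Write $\gcd(q,d_{x_i})=uq+u'd_{x_i}$ with integers $|u|\le d_{x_i}$ and $|u'|\le|q|$. This greatest common divisor divides $g_i\pi_i$. Since $2N^{10\ell m+5\ell}\le N^{12\ell m}$, we deduce that
\begin{equation}\label{eq:bezout}
g_i\pi_i\,a_{x_i}\in P(\w,12\ell m).
\end{equation}

By \eqref{eq:fibre} and \eqref{eq:numerics}, each value of $(g_i,\pi_i)$ is compatible with \eqref{eq:bezout} for only $O(N^\gamma)$ indices $x_i$. So if $g_i\le N^{1-(m+1)\sigma}$, then $x_i$ lies in a fixed set of $O(N^{1-\sigma+\gamma})$ indices. By \eqref{eq:degree} with $t=1$, the number of elements for which this happens is again bounded as in \eqref{eq:discard}. Consequently, at least half of the elements of $\E''$ satisfy
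\begin{equation}\label{eq:large}
\gcd(h_i,d_{x_i})>N^{1-(m+1)\sigma}\qquad\text{for all }i\le j .
\end{equation}

In particular $Q>N^{1-(m+1)\sigma}$, and Lemma \ref{lem:spread} gives
\[
\#\E''\ge N^{j-(m+2)\sigma}.
\]
On the other hand, \eqref{eq:large} says that $h_i$ is a multiple of a large divisor of $d_{x_i}$. Given $x_i$, this leaves
\[
\ll N^\gamma HN^{-1+(m+1)\sigma}\le N^{(m+2)\sigma}
\]
choices for $h_i$. Once $x_i$ and $h_i$ have been chosen for all $i<j$, the conditions \eqref{eq:relation} determine $h_j$ and leave at most two choices for $x_j$. Hence
\[
\#\E''\ll N^{(j-1)(1+(m+2)\sigma)}.
\]
Since $j(m+2)\sigma<1$ by \eqref{eq:numerics}, the two bounds for $\#\E''$ are incompatible for large $N$. Thus \eqref{eq:contrary} is false, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:iff} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:criterion} shows that (c) implies (a).

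Assume (a). The means in (b) are then bounded, by the Cauchy--Schwarz inequality. For the energy we use a standard positivity argument. Choose $f\in C_c^\infty(\R)$ with $\widehat f\ge0$ everywhere and $\widehat f\ge1$ on $[-1,1]$. By Poisson summation and orthogonality,
\[
\Var(R_2(f,\cdot,N),[0,1])=\frac1{N^4}\sum_{h,h'\ne0}\widehat f\Bigl(\frac hN\Bigr)\widehat f\Bigl(\frac{h'}N\Bigr)\#\{\x,\y\in\X_2:\ h\Delta(\x)=h'\Delta(\y)\}.
\]
The terms with $1\le h=h'\le N$ contribute at least $(E_N-N^2)/N^3$. So $E_N\ll N^{3-\rho}+N^2$, and (b) holds.

To pass from (b) to (c), we bound the correlation sums of an arbitrary integer sequence from below. Fix $r$, and let $\w\in\R^r$ attain $G=G_N(r)$. Put $K=(r+1)N^2$. Partition $[0,1)$ according to the cube of side $1/K$ which contains $(\alpha,\{\alpha w_1\},\dots,\{\alpha w_r\})$. Some class has measure at least $K^{-r-1}$. Subtracting one of its elements, we obtain a set $\Omega\subset[-1,1]$ of the same measure, on which $|\alpha|\le1/K$ and each $\alpha w_i$ is within $1/K$ of an integer.

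For $\alpha\in\Omega$, at least $G$ of the numbers $\alpha a_n$ with $n\le N$ are within $(rN+1)/K\le1/N$ of an integer. Take $f\ge0$ with $f\ge1$ on $[-2,2]^{k-1}$. If $G\ge k$, then $R_k(f,\alpha,N)\gg G^k/N$ on $\Omega$. As $R_k$ has period $1$ in $\alpha$, we get
\begin{equation}\label{eq:converse}
\int_0^1R_k(f,\alpha,N)\dd\alpha\gg\frac{G^k}{N^{2r+3}},\qquad\int_0^1R_k(f,\alpha,N)^2\dd\alpha\gg\frac{G^{2k}}{N^{2r+4}}.
\end{equation}
Under (b), the first bound gives $G_N(r)\ll N^{(2r+4)/k}$ for every $k$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lambda}]
Let $r=10^5k^5$ and $s=r^2$, so that the set is $\Lambda(2s)$. It is then also $\Lambda(4)$, whence $E_N\ll N^2$. Let $B$ be a set of terms counted by $G_N(r)$ for some $\w$. The $s$-fold sumset $sB$ consists of integers within distance $s$ of a set of $O(N^r)$ reals, so $\#(sB)\ll N^r$. By the Cauchy--Schwarz inequality and the $\Lambda(2s)$ property,
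\[
(\#B)^{2s}\le\#(sB)\int_0^1\Bigl|\sum_{a\in B}e(a\alpha)\Bigr|^{2s}\dd\alpha\ll N^r(\#B)^s .
\]
Hence $G_N(r)\ll N^{r/s}=N^{1/r}$, and Theorem \ref{thm:criterion} applies with $\eta=1$.
\end{proof}

The same computation, with $r$ fixed and $s$ arbitrarily large, shows that a set which is $\Lambda(p)$ for all $p$ satisfies condition (c).

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
Suppose that the $k$-level correlation functions of a sequence are Poissonian for $2\le k\le2K+1$. Then its gaps satisfy the inequalities displayed in (ii), by the inclusion--exclusion argument of Kurlberg and Rudnick \cite[App.~A]{KR}; see also \cite[Lem.~7.3 and the proof of Cor.~1.6]{TY}. So (ii) follows from Theorem \ref{thm:powers}. In (i), Theorem \ref{thm:criterion} shows that for almost every $\alpha$ these inequalities hold for all $K$, and we let $K\to\infty$.
\end{proof}

\end{document}
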